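\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gp}[3]{\langle #1|#2\rangle_{#3}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{A short proof of properness for spaces of metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oreg\'on-Reyes proved that, on a non-elementary hyperbolic group $G$, the metric structures with a $\delta$-hyperbolic representative of critical exponent $1$ form a proper metric space, as do those for which this representative is also $\alpha$-rough geodesic. We give a short proof from the four-point inequality. An explicit formula for good representatives replaces both the Breuillard--Fujiwara inequality and the injective hull, and marked length spectra are not used. The same lemmas show that the space of all metric structures is contractible and that the action of $\Out(G)$ on it is metrically proper.
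\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification.} 20F67, 20F65.

\section{Introduction}

Every non-elementary hyperbolic group $G$ has a deformation space that generalizes Teichm\"uller space and outer space. It goes back to Furman \cite{Fur}, and its metric geometry was developed by Oreg\'on-Reyes \cite{OR}. To describe it, write $\calD(G)$ for the set of left-invariant hyperbolic pseudometrics on $G$ in the quasi-isometry class of the word metrics. For real functions $f,g$ on $G\times G$, the notation $f\preceq g$ means that $f-g$ is bounded above.

\begin{defi}
A \emph{metric structure} is a class $[d]$ of elements of $\calD(G)$, where $[d]=[d']$ if $|d-kd'|$ is bounded for some $k>0$. The set $\scrD(G)$ of metric structures carries the distance $\Delta=\log\Lambda$, where
\[
\Lambda([d],[d'])=\inf\{\lambda_1\lambda_2 : \lambda_1,\lambda_2>0,\ \lambda_1^{-1}d'\preceq d\preceq\lambda_2d'\}.
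\]
\end{defi}

\begin{defi}
A metric structure lies in $\scrD_\delta(G)$ if it has a $\delta$-hyperbolic representative of critical exponent $1$. It lies in $\scrD_{\delta,\alpha}(G)$ if some such representative is also $\alpha$-rough geodesic.
\end{defi}

\subsection{Properness}
Our purpose is to give a simpler proof of the properness theorem of \cite{OR}.

\begin{thm}[{\cite[Thm.~1.5]{OR}}]\label{proper}
Let $\delta,\alpha\geq0$. Each of $\scrD_\delta(G)$ and $\scrD_{\delta,\alpha}(G)$, if non-empty, is a proper metric space for $\Delta$.
\end{thm}

The only earlier proof that we know is the original one. It shows in turn that $\scrD_{\delta,\alpha}(G)$ is complete, that its bounded subsets are totally bounded, and that each bounded subset of $\scrD_\delta(G)$ lies in some $\scrD_{\delta,\alpha}(G)$. Its tools include the Bochi-type inequality of Breuillard and Fujiwara \cite[Thm.~1.4]{BF}, adapted to rough geodesic spaces, and injective hulls \cite{Lang}. It also uses descriptions of $\Delta$ and of the critical exponent by marked length spectra, which rest on \cite{DGLM} and \cite{CT}.

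Like \cite{OR}, we choose representatives that are uniformly quasi-isometric to a word metric and take a pointwise limit. The difficulty is to find these representatives without increasing $\delta$. Our main observation is that, for any non-empty finite set $F\subset G$, the function
\begin{equation}\label{defD}
D(x,y)=\max_{u,v\in F}d(xu,yv)-\diam_dF
\end{equation}
satisfies the four-point inequality with the same constant as $d$, and vanishes on the diagonal. Adding $2\delta$ off the diagonal then makes it a $\delta$-hyperbolic pseudometric. By the pigeonhole principle, there is a word ball $F$ for which this pseudometric is small on the generators. This gives the upper quasi-isometry bound. The lower bound follows by comparing $x$ with $xsx$ for a generator $s$. Finally, the Morse lemma turns pointwise convergence into convergence for $\Delta$. So both spaces are handled by one sequential argument, which needs none of the tools listed above.

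Several steps have precedents. In a tree, \eqref{defD} is the distance between the circumcenters of $xF$ and $yF$. Breuillard and Fujiwara use circumradii to bound joint displacements in geodesic spaces \cite[Sec.~5.1]{BF}, and Lemma \ref{upper}(ii) is a variant of that idea. The way in which $D$ inherits the four-point inequality recalls the corresponding property of injective hulls \cite[Prop.~1.3]{Lang}. Lemma \ref{lower} is a relative of the optimal quasi-isometry bounds of Cantrell and Reyes \cite[Thm.~1.1]{CR}. Its proof uses a form of a well-known extension property and a self-improving supremum, as in Gou\"ezel's \cite[Lem.~2.4 and 2.5]{Gou}. The subdivision in Proposition \ref{pointwise} is close to \cite[Lem.~7.1]{OR}, which serves there to study the Bowen--Margulis map.

\subsection{Contractibility and the action of $\Out(G)$}
For completeness we also derive the two results of \cite{OR} on the geometry of the whole space. Automorphisms act on it by $\psi[d]=[d(\psi^{-1}\cdot,\psi^{-1}\cdot)]$. This preserves $\Delta$, and inner automorphisms act trivially.

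\begin{thm}[{\cite[Thm.~1.3 and 1.6]{OR}}]\label{global}
The space $\scrD(G)$ is contractible and has infinite diameter. Given $\rho\in\scrD(G)$ and $R\geq0$, only finitely many elements of $\Out(G)$ move $\rho$ by at most $R$.
\end{thm}

The contraction and the unbounded sequence are those of \cite{OR}. The gain here is that the quasiruler criterion for hyperbolicity and the Breuillard--Fujiwara inequality are no longer needed. We do not revisit the cocompactness and continuity theorems of \cite{OR}.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{secprelim} fixes notation and proves the form of the Morse lemma that we use. The representatives are constructed in Section \ref{secrep}, and Theorem \ref{proper} is proved in Section \ref{secproper}. Section \ref{secglobal} contains the proof of Theorem \ref{global}.

\medskip
\noindent\textbf{Convention.}
We fix a finite symmetric generating set $S$ of $G$ with $1\in S$. Its word metric is $d_S$, and $|x|=d_S(1,x)$. Thus $S^n$ is the word ball of radius $n$.

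\section{Preliminaries}\label{secprelim}

Everything in this section is classical; see \cite{BH,GH}.

\subsection{Hyperbolic spaces and groups}
The Gromov product of a pseudometric $d$ is $\gp{x}{y}{w}=\frac12(d(w,x)+d(w,y)-d(x,y))$. We call $d$ \emph{$\delta$-hyperbolic} if for all $x,y,z,w$
\begin{equation}\label{hyp}
\gp{x}{z}{w}\geq\min(\gp{x}{y}{w},\gp{y}{z}{w})-\delta .
\end{equation}
After expanding and relabelling, this becomes the \emph{four-point inequality}
\begin{equation}\label{four}
d(x,y)+d(z,w)\leq\max\bigl(d(x,z)+d(y,w),\,d(x,w)+d(y,z)\bigr)+2\delta .
\end{equation}
Every pseudometric satisfies \eqref{four} when two of the four points coincide. An \emph{$\alpha$-rough geodesic} is a sequence $x_0,\dots,x_m$ with $\bigl|d(x_i,x_j)-|i-j|\bigr|\leq\alpha$ for all $i,j$. We say that $d$ is \emph{$\alpha$-rough geodesic} if any two points are joined by such a sequence.

The proof of Theorem \ref{proper} quotes only two facts about the non-elementary hyperbolic group $G$. First, $G$ has exponential growth. Second, left multiplication extends continuously to the Gromov compactification $G\cup\partial G$ of $(G,d_S)$, and no point of $\partial G$ is fixed by all of $G$.

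\subsection{Critical exponents}
The \emph{critical exponent} of $d\in\calD(G)$ is
\[
h(d)=\limsup_{r\to\infty}\frac1r\log\#\{x: d(1,x)\leq r\}\in(0,\infty).
\]
Comparing balls gives
\begin{equation}\label{growth}
d\preceq\lambda d'\quad\Longrightarrow\quad h(d')\leq\lambda h(d).
\end{equation}
If $h(d)=h(d')$, this forces $\lambda_1,\lambda_2\geq1$ in the definition of $\Lambda$. Hence
\begin{equation}\label{normal}
h(d)=h(d')\ \text{ and }\ \Lambda([d],[d'])<\lambda\quad\Longrightarrow\quad\lambda^{-1}d'\preceq d\preceq\lambda d'.
\end{equation}

\subsection{The Morse lemma}
For $C\geq1$, call a pseudometric $d$ on $G$ \emph{$C$-controlled} if
\[
C^{-1}d_S-C\leq d\leq Cd_S .
\]
Word geodesics are then quasigeodesics for $d$. The Morse lemma is usually stated for geodesic spaces, so we include a direct proof.

\begin{lemma}\label{morse}
There is $K=K(\delta,C)$ such that every $\delta$-hyperbolic, $C$-controlled pseudometric $d$ on $G$ satisfies $\gp{x}{y}{w}\leq K$ whenever $w$ lies on a word geodesic from $x$ to $y$.
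\end{lemma}

\begin{proof}
Write the geodesic as $x=x_{-m},\dots,x_0=w,\dots,x_n=y$. Let $r=\gp{x}{y}{w}$, so that $d(w,x),d(w,y)\geq r$. Put $\eta=1/(2C^2)$, fix an integer $k\geq1$ with $\eta k/C\geq\delta$, and set
\[
E=C+Ck+\delta,\qquad \phi(t)=(1-\eta)r+\eta t/C .
\]
Let $a\in[0,n]$ be the largest index with $d(w,x_a)\leq r$. For $a\leq t\leq n$, the distance $d(w,x_t)$ is at least $r-C$ and at least $t/C-C$, hence at least $\phi(t)-C$. So for $t\leq t'\leq\min(t+k,n)$ we have
\[
\gp{x_t}{x_{t'}}{w}\geq d(w,x_t)-d(x_t,x_{t'})\geq\phi(t)-E+\delta .
\]
Descending induction on $t$ now gives $\gp{x_t}{y}{w}\geq\phi(t)-E$. Indeed, if $t+k\geq n$, take $t'=n$. Otherwise, apply \eqref{hyp} to $x_t,x_{t+k},y$ and use $\phi(t+k)\geq\phi(t)+\delta$.

Thus $\gp{x_a}{y}{w}\geq(1-\eta)r-E$, and $Ca\geq d(w,x_a)\geq r-C$. By symmetry there is $b\in[0,m]$ with $d(w,x_{-b})\leq r$, $\gp{x_{-b}}{x}{w}\geq(1-\eta)r-E$ and $Cb\geq r-C$. Two applications of \eqref{hyp} along $x_{-b},x,y,x_a$ give $\gp{x_{-b}}{x_a}{w}\geq(1-\eta)r-E-2\delta$. Therefore
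\[
\frac{2(r-C)}{C^2}-C\leq d(x_{-b},x_a)\leq 2r-2\gp{x_{-b}}{x_a}{w}\leq\frac{r}{C^2}+2E+4\delta,
\]
and so $r\leq C^2(2E+4\delta+3C)$.
\end{proof}

\section{Controlled representatives}\label{secrep}

A bound on $\Delta$ gives inequalities $\lambda^{-1}d_S\preceq d\preceq\lambda d_S$ with no information on the additive errors. In this section we control these errors, first from above and then from below.

\begin{lemma}\label{upper}
Let $d\in\calD(G)$ be $\delta$-hyperbolic, with $d\preceq\lambda d_S$.
\begin{itemize}
\item[(i)] There is a $\delta$-hyperbolic $d'\in\calD(G)$ with $|d-d'|$ bounded and $d'\leq(2\lambda+1+2\delta)d_S$.
\item[(ii)] If $d$ is $\alpha$-rough geodesic, there is $z\in G$ such that $d'(x,y)=d(xz,yz)$ satisfies $d'\leq(2\lambda+3+4\alpha+4\delta)d_S$. This $d'\in\calD(G)$ is $\delta$-hyperbolic and $\alpha$-rough geodesic, and $|d-d'|$ is bounded.
\end{itemize}
\end{lemma}

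\begin{proof}
The sequence $\diam_dS^n-2\lambda n$ is bounded above, so for some $n$ we have
\[
\diam_dS^{n+1}-\diam_dS^n\leq2\lambda+1 .
\]
Let $F=S^n$ and $R=\diam_dF$, and define $D$ by \eqref{defD}. This function is symmetric and left-invariant, with $D(x,x)=0$ and $|D-d|\leq R$. Since $F\cup sF\subset S^{n+1}$ for $s\in S$,
\begin{equation}\label{Dsmall}
D(1,s)\leq2\lambda+1\qquad(s\in S).
\end{equation}

(i) The function $D$ satisfies \eqref{four} for all $x,y,z,w$, distinct or not. To see this, pick $x'\in xF$, $y'\in yF$, $z'\in zF$ and $w'\in wF$ with $d(x',y')=D(x,y)+R$ and $d(z',w')=D(z,w)+R$. Apply \eqref{four} for $d$ to these points, and bound each distance on the right by the corresponding value of $D+R$.

Taking $z=w$, and then also $x=y$, we obtain
\[
D(x,y)\leq D(x,z)+D(y,z)+2\delta\qquad\text{and}\qquad D\geq-\delta .
\]
Hence $d'(x,x)=0$ and $d'(x,y)=D(x,y)+2\delta$ for $x\neq y$ define a left-invariant pseudometric with $|d-d'|$ bounded. It satisfies \eqref{four} for four distinct points, because both sides have increased by $4\delta$. So it is $\delta$-hyperbolic. The upper bound follows from \eqref{Dsmall} and the triangle inequality.

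(ii) Choose $p,q\in F$ with $d(p,q)=R$ and join them by an $\alpha$-rough geodesic. It has at most $R+\alpha$ steps, so a middle term $z$ is within $R/2+2\alpha+1$ of both $p$ and $q$. Put $\beta=2\alpha+1+2\delta$. Bounding $d(y,z)+d(p,q)$ by \eqref{four} gives
\[
d(y,z)\leq\max_{u\in F}d(y,u)-R/2+\beta\qquad(y\in G).
\]
For $s\in S$, use this first with $y=sz$ and then with $y=s^{-1}u$:
\[
d(sz,z)\leq\max_{u\in F}d(s^{-1}u,z)-R/2+\beta\leq D(s^{-1},1)+2\beta\leq2\lambda+1+2\beta .
\]
This proves the upper bound. The other assertions hold because $x\mapsto xz$ is a bijective isometry from $(G,d')$ to $(G,d)$, and $|d-d'|\leq2d(1,z)$.
\end{proof}

\begin{lemma}\label{lower}
There is $c=c(G,S)\geq0$ with the following property. If $\lambda\geq1$ and $d$ is a left-invariant pseudometric with $\lambda^{-1}d_S\preceq d\leq Ld_S$, then $d\geq\lambda^{-1}d_S-c-L$.
\end{lemma}

\begin{proof}
We claim that there is $c\geq0$ such that each $x\in G$ satisfies $|xsx|\geq2|x|-c$ for some $s\in S$. For the Gromov product of $d_S$ we have
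\[
2\gp{x^{-1}}{sx}{1}\geq2|x|-1-|xsx| .
\]
So if the claim fails, there is a sequence $x_n$ with $\gp{x_n^{-1}}{sx_n}{1}\to\infty$ for every $s\in S$. Along a subsequence, $x_n$ tends to some $\xi\in\partial G$, and then $x_n^{-1}\to s\xi$ for every $s\in S$. As $1\in S$, all the generators fix $\xi$, which is impossible.

Now let $f(x)=\lambda^{-1}|x|-d(1,x)$. By hypothesis $M=\sup f$ is finite. For $x$ and $s$ as in the claim we have $d(1,xsx)\leq2d(1,x)+L$, and thus
\[
M\geq f(xsx)\geq2f(x)-c-L .
\]
Taking the supremum over $x$ gives $M\leq c+L$.
\end{proof}

\section{Properness of $\scrD_\delta(G)$ and $\scrD_{\delta,\alpha}(G)$}\label{secproper}

We first show that pointwise convergence of controlled pseudometrics implies convergence for $\Delta$, and then deduce Theorem \ref{proper}.

\begin{prop}\label{pointwise}
Let $d_n\in\calD(G)$ be $\delta$-hyperbolic and $C$-controlled, and suppose that $d_n\to d$ pointwise. Then $d\in\calD(G)$ is $\delta$-hyperbolic, $[d_n]\to[d]$ and $h(d_n)\to h(d)$. If all the $d_n$ are $\alpha$-rough geodesic, then so is $d$.
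\end{prop}

\begin{proof}
The conditions defining a left-invariant, $\delta$-hyperbolic, $C$-controlled pseudometric pass to pointwise limits. So $d$ satisfies them, and $d\in\calD(G)$.

Let $K$ be given by Lemma \ref{morse}. Fix $\ep\in(0,1)$ and an integer $N\geq(2K+1)C/\ep$. Let $n$ be large enough that $|d_n(1,g)-d(1,g)|\leq1$ for all $g\in S^N$. Given $x\in G$, cut a word geodesic from $1$ to $x$ at points $1=y_0,\dots,y_k=x$, with $d_S(y_{i-1},y_i)\leq N$ and $k\leq|x|/N+1$. Applying Lemma \ref{morse} to the triples $1,y_{i-1},y_i$ and summing, we get
\[
0\leq\sum_{i=1}^kd(y_{i-1},y_i)-d(1,x)\leq2Kk,
\]
and likewise for $d_n$. The two sums differ by at most $k$. Since $|x|\leq Cd(1,x)+C^2$, it follows that
\[
|d_n(1,x)-d(1,x)|\leq(2K+1)k\leq\ep\,d(1,x)+C+2K+1 .
\]
Thus $(1-\ep)d\preceq d_n\preceq(1+\ep)d$ for all large $n$. This gives $[d_n]\to[d]$, and by \eqref{growth} also $h(d_n)\to h(d)$.

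For the last assertion, fix $x,y\in G$ and join them by an $\alpha$-rough geodesic for each $d_n$. Because $d_n$ is $C$-controlled, these sequences have at most $Cd_S(x,y)+\alpha$ steps and lie in one fixed word ball. Some sequence therefore occurs for infinitely many $n$, and it is an $\alpha$-rough geodesic for $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Let $X$ be either of the two spaces, and let $(\rho_n)_n$ be a bounded sequence in $X$. We must find a subsequence converging in $X$. Choose $\delta$-hyperbolic representatives $d_n\in\rho_n$ with $h(d_n)=1$, which are also $\alpha$-rough geodesic if $X=\scrD_{\delta,\alpha}(G)$.

By \eqref{normal} with $d'=h(d_S)d_S$, there is $\lambda\geq1$ such that $\lambda^{-1}d_S\preceq d_n\preceq\lambda d_S$ for all $n$. Modify each $d_n$ by part (i) of Lemma \ref{upper} if $X=\scrD_\delta(G)$, and by part (ii) otherwise. All the properties above are preserved, and now $d_n\leq Ld_S$ with $L$ independent of $n$. By Lemma \ref{lower}, every $d_n$ is $C$-controlled for $C=\max(\lambda,c+L)$. Since $G$ is countable, a subsequence converges pointwise to some $d$. By Proposition \ref{pointwise}, $[d]$ belongs to $X$ and is the limit of the corresponding subsequence of $(\rho_n)_n$.
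\end{proof}

\section{The space $\scrD(G)$ and the action of $\Out(G)$}\label{secglobal}

The proof of Theorem \ref{global} needs one more lemma.

\begin{lemma}\label{sum}
The set $\calD(G)$ is convex.
\end{lemma}

\begin{proof}
Let $d_0,d_1\in\calD(G)$. Only the hyperbolicity of their convex combinations is in question. Join $x,y,z,w\in G$ pairwise by word geodesics. As word triangles are uniformly slim, some vertex $p\in[x,z]$ is within a uniform word distance of $[w,x]$, of $[w,z]$, and of one of $[x,y]$ and $[y,z]$. By symmetry, suppose that it is $[x,y]$.

Both $d_0$ and $d_1$ are $C$-controlled for some $C$. So by Lemma \ref{morse} there is $K'$, independent of the four points, that bounds $\gp{w}{x}{p}$, $\gp{w}{z}{p}$ and $\gp{x}{y}{p}$ for both pseudometrics. The identity
\[
\gp{x}{z}{w}=d(w,p)+\gp{x}{z}{p}-\gp{w}{x}{p}-\gp{w}{z}{p},
\]
together with the same identity for $y$ in place of $z$, gives
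\[
\gp{x}{z}{w}\geq d(w,p)-2K'\geq\gp{x}{y}{w}-3K'
\]
for $d=d_0$ and for $d=d_1$. Gromov products are linear in $d$, so this also holds for convex combinations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
\emph{Contractibility.} Fix $d_0\in\calD(G)$. For $\rho\in\scrD(G)$, choose $d\in\rho$ with $h(d)=1$. By \eqref{growth} it is unique up to a bounded function. By Lemma \ref{sum} we may define $H(\rho,t)=[d_t]$ for $t\in[0,1]$, where $d_t=td+(1-t)d_0$. Then $H(\cdot,0)$ is constant and $H(\cdot,1)$ is the identity.

To check continuity at $(\rho,t)$, choose $M$ with $2d+d_0\preceq Md_t$. Suppose that $|t'-t|<\ep<1/M$ and $\Lambda(\rho,\rho')<1+\ep$, and let $d'\in\rho'$ satisfy $h(d')=1$. By \eqref{normal},
\[
|d'_{t'}-d_t|\leq|d'-d|+\ep|d-d_0|\preceq\ep(2d+d_0)\preceq M\ep\,d_t .
\]
Hence $\Lambda(H(\rho',t'),H(\rho,t))\leq(1+M\ep)/(1-M\ep)$, which tends to $1$ as $\ep\to0$.

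\emph{Infinite diameter.} An infinite hyperbolic group has an element of infinite order, and its cyclic subgroups are undistorted \cite{BH,GH}. So there are $g\in G$ and $\tau>0$ with $|g^k|\geq\tau k$ for all $k\geq1$. Let $T=S\cup\{g^{n},g^{-n}\}$, and suppose that $\lambda_1^{-1}d_S\preceq d_T\preceq\lambda_2d_S$. Testing on the powers of $g^n$ gives $\lambda_1\geq\tau n$. By \eqref{growth}, $h(d_S)\leq\lambda_2h(d_T)\leq\lambda_2\log(\#S+2)$. So $\Lambda([d_T],[d_S])\to\infty$ as $n\to\infty$.

\emph{The action.} Since the action is isometric, it suffices to treat $\rho=[d_S]$. Let $d_S$ be $\delta$-hyperbolic, fix $\lambda>e^R$, and let $\psi\in\Aut(G)$ move $\rho$ by at most $R$. The metric $d(x,y)=d_S(\psi x,\psi y)$ represents $\psi^{-1}\rho$. It is $\delta$-hyperbolic and $0$-rough geodesic, with $h(d)=h(d_S)$. So $d\preceq\lambda d_S$ by \eqref{normal}, and Lemma \ref{upper}(ii) provides $z\in G$ with
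\[
|\psi(z)^{-1}\psi(s)\psi(z)|=d(z,sz)\leq2\lambda+3+4\delta\qquad(s\in S).
\]
Thus the outer class of $\psi$ contains an automorphism that maps $S$ into a fixed finite set. There are only finitely many such automorphisms.
\end{proof}

\end{document}
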